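\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prp}[subsubsection]{Proposition}
\newtheorem{crl}[subsubsection]{Corollary}
\newtheorem*{Thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\bs}{\backslash}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bH}{\overline{\mathbb{H}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bT}{\overline{\mathcal{T}}}
\newcommand{\bM}{\overline{\mathcal{M}}}
\newcommand{\sM}{\mathfrak{M}}
\newcommand{\bsM}{\overline{\mathfrak{M}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\wB}{\widetilde{B}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
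\newcommand{\lcm}{\operatorname{lcm}}

\begin{document}

\title[Quotients of augmented Teichm\"uller spaces]
{Quotients of augmented Teichm\"uller spaces:\\
a short proof of the Hinich--Vaintrob theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hinich and Vaintrob showed that dividing the augmented Teichm\"uller space
by a subgroup of finite index in the modular group produces a complex
orbifold, functorially in the subgroup, and that a cofinal family of
subgroups produces manifolds. We give a short proof. The orbifold is
presented by an explicit \'etale groupoid, with charts supplied by Kuranishi
families and invariance of domain. The manifolds come from the action of the
modular group on $m$-sheeted coverings of the surface. Here an elementary
fact about products of two $m$-cycles takes the place of Looijenga's theorem
on Prym level structures.
\end{abstract}

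\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The augmented Teichm\"uller space}
Fix a closed oriented surface $S$ of genus $g$ with $n$ labeled points,
called punctures, and assume $2g-2+n>0$. Put $d=3g-3+n$. Let $\cT=\cT_{g,n}$
be the Teichm\"uller space, and let $\Gamma=\Gamma_{g,n}$ be the modular
group, that is, the mapping class group fixing each puncture.

If marked curves are allowed to have nodes, one obtains Bers' augmented space
$\bT$~\cite{bers}. Dehn twists have fixed points on $\bT-\cT$, so the action
of $\Gamma$ is no longer proper, and $\bT$ itself is not a complex space.
Complex geometry reappears after division by a subgroup of finite index.

\subsection{Results}
We prove the main theorem of Hinich and Vaintrob~\cite{HV}. Its three parts
are established in~\ref{thm:orbifold}, \ref{prp:functor}
and~\ref{crl:manifold}.

\begin{Thm}
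Let $G\subset\Gamma$ have finite index.
\begin{itemize}
\item[(i)] The space $G\bs\bT$ underlies a canonical complex orbifold
$[G\bs\bT]$, which contains $[G\bs\cT]$ as an open suborbifold. It is a
compact normal complex space.
\item[(ii)] An inclusion $G'\subset G$ of finite index induces a canonical
morphism of complex orbifolds $[G'\bs\bT]\to[G\bs\bT]$.
\item[(iii)] For a suitable $G'\subset G$ of finite index all isotropy groups
of $[G'\bs\bT]$ are trivial, so that this orbifold is a complex manifold.
\end{itemize}
\end{Thm}

We also recover the accompanying statements of~\cite{HV}: there is a
projection $\bT\to[G\bs\bT]$, and $[\Gamma\bs\bT]$ is the Deligne--Mumford
orbifold $\bsM=\bsM_{g,n}$.

The subgroup in (iii) can be named. Take $m\equiv15\pmod{60}$ with
$m\ge[\Gamma:G]$. Then $G'$ can be taken to consist of the elements of $G$
which preserve every $m$-sheeted covering of the punctured surface up to
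isomorphism, and which act trivially on its homology modulo
$\lcm(1,\dots,m)$.

\medskip
The proof of (i) and (ii) in~\cite{HV} develops a theory of non-effective
orbifold atlases, compares algebraic with analytic moduli problems, and
constructs special plumbing charts, which are shown to be \'etale by means of
Wolpert's formula. Later Hubbard and Koch~\cite{HK} treated $G=\Gamma$
analytically. The open sets $U_\sigma$ used below appear in their paper, and
so does the plan of mapping the base of a holomorphic family to a manifold
given by Fenchel--Nielsen coordinates. A hard point there is the local
injectivity of this map. We use a Kuranishi family, for which injectivity
takes a few lines. Marked Kuranishi families of nodal curves are studied
in~\cite[Ch.~XV]{ACG}, \cite[App.~B]{jansen} and~\cite{AM}. The device of
dividing arrows by Dehn twists goes back to Charney and Lee~\cite{CL}.
Deroin and March\'e~\cite[\S2]{DeMa} use a version with a fixed power of the
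twists.

Part (iii) is deduced in~\cite{HV} from Looijenga's theorem~\cite{Loo}. Other
smooth covers of the moduli space of stable curves were constructed
in~\cite{PdJ,BP,ACV,boggi}; see~\cite[\S8]{putman} for a recent account.
These constructions analyze characteristic quotients of the fundamental group
or the homology of the associated coverings. We use none of them. Instead we
test one Dehn twist at a time on one covering, glued from pairs of pants.
Levels defined by the action on coverings are an idea of Deligne and
Mumford~\cite{DM}, but we have not found this test in the literature.

\subsection{The once-punctured torus}
For $g=n=1$ we have $\bT=\HH\cup\mathbb P^1(\Q)$ and
$\Gamma=\mathrm{SL}_2(\Z)$. Let
$D=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and let $D^k$
be its first positive power lying in $G$. The chart at the cusp $\infty$ is
the disk $\langle D^k\rangle\bs(\HH\cup\{\infty\})$ with coordinate
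$e^{2\pi i\tau/k}$. The isotropy group $G_\infty/\langle D^k\rangle$ embeds
in $\{\pm1\}$, and it disappears if $G$ acts trivially on homology
modulo~$3$.

The general construction is the same, with one such coordinate for each node.
The new feature is that $G$ may contain a product of powers of commuting
twists without containing the factors. Such a product contributes to the
isotropy, and homology need not detect it. This is why coverings enter the
proof of (iii).

\subsection{Description of the paper}
Section~\ref{sec:gen} states the background that we use: standard facts on
markings, Fenchel--Nielsen coordinates, the universal property of $\cT$, and
Kuranishi families. No result of~\cite{HV} or main theorem of~\cite{HK} is
assumed, nor is the homeomorphism between $\Gamma\bs\bT$ and the coarse moduli
space $\bM$. In Section~\ref{sec:local} we describe $\bT$ near a point. The
groupoid is written down in Section~\ref{sec:orbifold}, and its functorial
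properties are read off in Section~\ref{sec:properties}.
Section~\ref{sec:smooth}, which is purely topological, finds subgroups with
trivial isotropy.

\section{Generalities on marked curves}
\label{sec:gen}

This section fixes notation and collects classical results. All maps and
isotopies respect the punctures, and all homeomorphisms of surfaces preserve
orientation. We write $S^*$ for $S$ with the punctures removed.

\subsection{Markings}
A \emph{multicurve} $\sigma$ is a set, possibly empty, of isotopy classes of
essential non-peripheral simple closed curves in $S^*$ having disjoint
representatives. The Dehn twists $D_c$, $c\in\sigma$, form a basis of a free
abelian group $\Delta_\sigma\subset\Gamma$.

A \emph{contraction} $Y\to X$ of stable curves is a continuous map under which
the preimage of each node is a node or a simple closed curve, and which is a
homeomorphism over the rest of $X$. A \emph{marking} $\phi:S\to X$ is defined
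in the same way. We write $\phi\simeq\psi$ for isotopy, that is, homotopy
through markings. A point of $\bT$ is an isomorphism class $x=(X,\phi)$ of a
stable curve with an isotopy class of markings, and $\sigma(x)$ denotes the
multicurve collapsed by $\phi$. The group $\Gamma$ acts by
$\gamma(X,\phi)=(X,\phi\gamma^{-1})$, and $G_x$ is the stabilizer of $x$ in a
subgroup $G$.

The following facts are standard (see~\cite[\S3.6]{FM} and
\cite[\S\S1--2]{HK}).
\begin{itemize}
\item[(M1)] $\Gamma$ acts transitively on the isotopy classes of markings of
$X$, and the stabilizer of the class of $\phi$ is $\Delta_{\sigma(x)}$.
\item[(M2)] Remove from $S$ disjoint open annuli around the curves collapsed
by $\phi$. If a marking $\psi$ is isotopic to $\phi$ on what remains, through
embeddings missing the nodes, then $\psi\simeq\phi$.
\item[(M3)] The group $\Aut X$ is finite, and $a\phi\simeq\phi$ only for
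$a=1$.
\end{itemize}
They give an exact sequence
\begin{equation}\label{eq:stab}
1\to\Delta_{\sigma(x)}\to\Gamma_x\to\Aut X\to1,
\end{equation}
in which $\gamma$ goes to the automorphism $a$ with $a\phi\simeq\phi\gamma$.

\subsection{Topology}
A basic neighborhood of $(X,\phi)$ in $\bT$ is specified by a number
$\varepsilon>0$ and a neighborhood $N$ of the nodes. It consists of the
$(Y,\psi)$ admitting a contraction $f:Y\to X$ with $f\psi\simeq\phi$ which is
$(1+\varepsilon)$-quasiconformal over $X-\overline N$. For a multicurve
$\sigma$ put
$$U_\sigma=\{y\in\bT\mid\sigma(y)\subset\sigma\}.$$

Let $\bH=\HH\cup\{\infty\}$ be the upper half-plane with a point added, whose
basic neighborhoods are $\{\operatorname{Im}\tau>R\}\cup\{\infty\}$. Set
$\ee(\tau)=e^{2\pi i\tau}$ and $\ee(\infty)=0$. For $k\ge1$ the function
$\ee(\tau/k)$ identifies $k\Z\bs\bH$ with the open unit disk.

For a pants decomposition $\Pi$ and $c\in\Pi$, let $\ell_c$ be the hyperbolic
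length and $\theta_c$ the Fenchel--Nielsen twist, normalized so that $D_c$
adds $1$ to it. The next theorem is often taken as the definition of the
topology of $\bT$. See~\cite[Ch.~II, \S3]{abikoff}, and~\cite{mondello} for a
detailed comparison of the two definitions.

\begin{thm}[Bers, Abikoff]\label{thm:FN}
The set $U_\Pi$ is open in $\bT$. The functions $\theta_c+i/\ell_c$,
$c\in\Pi$, with the value $\infty$ where $c$ is collapsed, define a
homeomorphism $U_\Pi\to\bH^{\,d}$.
\end{thm}

If $\sigma\subset\Pi$ has $r$ elements, $U_\sigma$ corresponds to the open set
$\bH^{\,r}\times\HH^{d-r}$, on which $\Delta_\sigma=\Z^r$ acts by
translations. We obtain at once:

\begin{crl}\label{crl:FN}
If $y\in U_\sigma$, then $\Delta_\sigma\cap\Gamma_y=\Delta_{\sigma(y)}$. For
any positive integers $k_c$, the quotient of $U_\sigma$ by
$\langle D_c^{k_c}\mid c\in\sigma\rangle$ is a topological manifold of
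dimension $2d$.
\end{crl}

\subsection{Families of curves}
The complex structure of $\cT$ has the following universal
property~\cite{groth,earle}. A holomorphic family of smooth curves over a
complex manifold, with markings depending continuously on the parameter,
defines a holomorphic map to $\cT$. Moreover, $[\Gamma\bs\cT]$ is the moduli
orbifold $\sM$ of smooth curves.

Recall that $\bsM$ is a smooth proper Deligne--Mumford stack, so its coarse
space $\bM$ is compact and Hausdorff~\cite{DM,knudsen}. Its local charts are
the standard Kuranishi families~\cite[Ch.~XI, \S\S3--6]{ACG}.

\begin{thm}\label{thm:kur}
Let $X$ be a stable curve with $r$ nodes and let $A=\Aut X$. There exist a
holomorphic family $(X_b)_{b\in B}$ of stable curves over a neighborhood $B$
of $0\in\C^d$, with $X_0=X$, and an action of $A$ on this family extending its
action on $X$, with the following properties.
\begin{itemize}
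\item[(K1)] Near the $i$th node of $X$ the family is given by $z_iw_i=b_i$,
for $1\le i\le r$.
\item[(K2)] Every isomorphism $X_b\to X_{b'}$ is the restriction of an element
of $A$.
\item[(K3)] The family is induced by an \'etale map from $B$ to the
analytification of $\bsM$, which identifies $A\bs B$ with an open subset of
$\bM$.
\end{itemize}
\end{thm}

One may replace $B$ by any smaller $A$-invariant open neighborhood of $0$.

\subsection{Orbifolds}
As in~\cite{HV}, a complex orbifold is the stack presented by a groupoid
$s,t:\cG_1\to\cG_0$ in complex manifolds such that $s,t$ are \'etale and
$(s,t):\cG_1\to\cG_0\times\cG_0$ is proper. Effectiveness is not required.
The underlying space is the orbit space of the groupoid, and a holomorphic
functor between groupoids gives a morphism of orbifolds.

\section{The local structure of $\bT$}
\label{sec:local}

In this section we show that a neighborhood of $x=(X,\phi)$ in $\bT$ is
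obtained from the Kuranishi base of $X$ by taking logarithms of
$b_1,\dots,b_r$. Write $\sigma=\sigma(x)=\{c_1,\dots,c_r\}$, where $c_i$ lies
over the $i$th node.

\subsection{Statement}

\begin{thm}\label{thm:local}
The point $x$ has an open neighborhood $W=W_x\subset U_\sigma$ with the
following properties.
\begin{itemize}
\item[(a)] $\gamma W=W$ for $\gamma\in\Gamma_x$, and
$\gamma W\cap W=\emptyset$ for all other $\gamma\in\Gamma$.
\item[(b)] Let $L=\langle D_{c_1}^{k_1},\dots,D_{c_r}^{k_r}\rangle$, where
$k_i\ge1$. There is a homeomorphism $u$ of $L\bs W$ onto an open subset of
$\C^d$, under which the nodal curves form the locus $u_1\cdots u_r=0$, and
whose pullback to $W\cap\cT$ is locally biholomorphic.
\item[(c)] For $L=\Delta_\sigma$ the image of $u$ is a Kuranishi base $B$ of
$X$, and the curve underlying $y\in W$ is $X_{u(y)}$.
\end{itemize}
\end{thm}

\subsection{Proof of Theorem~\ref{thm:local}}

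\subsubsection{Consistent markings}\label{sss:consistent}
Take a family as in Theorem~\ref{thm:kur}. After rescaling the coordinates and
shrinking $B$, we may assume that $|b_i|<1$ for $i\le r$ and that each $X_b$
is the union of $r$ disjoint \emph{necks}
$$\{z_iw_i=b_i,\ |z_i|\le1,\ |w_i|\le1\},$$
free of punctures, and a compact smooth surface $X_b^\circ$ bounded by the
circles $|z_i|=1$ and $|w_i|=1$. Put $X^\circ=X_0^\circ$.

For small $B$, Ehresmann's theorem gives diffeomorphisms
$j_b:X^\circ\to X_b^\circ$, smooth in $b$ and with $j_0=\id$, which preserve
$z_i$ near $|z_i|=1$ and $w_i$ near $|w_i|=1$. If all $|b_i|<\delta^2$ for
$i\le r$, then $j_b$ extends over the annuli $|z_i|\ge\delta$ and
$|w_i|\ge\delta$ by continuing to preserve these coordinates.

Extend $j_b^{-1}$ to a contraction $\kappa_b:X_b\to X$ taking necks to necks.
For a marking $\psi$ of $X_b$, the class of $\kappa_b\psi$ does not depend on
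the extension, by (M2). Call $\psi$ \emph{consistent} if
$\kappa_b\psi\simeq\phi$, and put
$$W=\{(X_b,\psi)\mid b\in B,\ \psi\text{ consistent}\}\subset U_\sigma.$$

Let $a\in A$. For $b$ in a small ball, the embeddings
$j_{ab}^{-1}\,a\,j_b$ of $X^\circ$ into the nonsingular part of $X$ are
defined, depend smoothly on $b$, and reduce to $a$ at $b=0$. Hence they are
isotopic to $a$. We shrink $B$ once more and conclude from (M2) that
\begin{equation}\label{eq:equiv}
\kappa_{ab}\,a\,\psi\simeq a\,\kappa_b\,\psi
\end{equation}
for all $a\in A$, all $b\in B$ and all markings $\psi$ of $X_b$.

\subsubsection{Translates of $W$}\label{sss:translates}
Let $\psi$ be a consistent marking of $X_b$, and let $a\in A$ and
$\gamma\in\Gamma$. By~\eqref{eq:equiv},
\begin{equation}\label{eq:criterion}
\text{the marking $a\psi\gamma^{-1}$ of $X_{ab}$ is consistent}
\iff a\phi\simeq\phi\gamma.
\end{equation}
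If $\gamma\in\Gamma_x$, there is an $a$ satisfying the right-hand side, so
$\gamma(X_b,\psi)=(X_{ab},a\psi\gamma^{-1})$ lies in $W$. Conversely, suppose
that $\gamma(X_b,\psi)=(X_{b'},\psi')$ with $\psi'$ consistent. By (K2) there
is an $a\in A$ with $b'=ab$ and $\psi'\simeq a\psi\gamma^{-1}$.
Then~\eqref{eq:criterion} shows that $\gamma\in\Gamma_x$. This proves (a).

For $\gamma=1$ the last argument and (M3) give $a=1$. Thus a point of $W$
determines $b$ and the isotopy class of the consistent marking $\psi$.

\subsubsection{A parametrization of $W$}\label{sss:param}
For $\tau\in\bH^{\,r}\times\C^{d-r}$ put
$$b(\tau)=(\ee(\tau_1),\dots,\ee(\tau_r),\tau_{r+1},\dots,\tau_d),
\qquad \wB=\{\tau\mid b(\tau)\in B\}.$$
The surface $S$ is the union of $\phi^{-1}(X^\circ)$ and $r$ cylinders.
Give the $i$th cylinder coordinates $(v,\theta)\in[0,1]\times\R/\Z$ such that
$z_i\phi(0,\theta)=\ee(\theta)$ and $w_i\phi(1,\theta)=\ee(-\theta)$.

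For $\tau\in\wB$ and $b=b(\tau)$, define a marking $\phi_\tau$ of $X_b$ as
follows. On $\phi^{-1}(X^\circ)$ it is $j_b\phi$. On the $i$th cylinder it is
$$z_i=\ee(\theta+v\tau_i),\qquad w_i=\ee(-\theta+(1-v)\tau_i)$$
if $\tau_i\ne\infty$, and it is given by the same formulas as $\phi$ if
$\tau_i=\infty$. This marking is consistent by (M2), so we have a map
$$\Phi:\wB\to W,\qquad\Phi(\tau)=(X_{b(\tau)},\phi_\tau).$$

Adding $1$ to $\tau_i$ composes $\phi_\tau$ with a Dehn twist about $c_i$.
Hence $\Phi$ is equivariant for an isomorphism $\Z^r\cong\Delta_\sigma$
sending the $i$th basis vector to $D_{c_i}^{\pm1}$. By (M1) the consistent
markings of $X_b$ form a single $\Delta_\sigma$-orbit, with stabilizer
generated by the $D_{c_i}$ for which $b_i=0$. The fiber of $\wB$ over $b$ is
a $\Z^r$-orbit with the same stabilizer. Together with~\ref{sss:translates},
this shows that $\Phi$ is bijective.

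To check continuity at $\tau^0$, we construct for nearby $\tau$ a contraction
$f:X_{b(\tau)}\to X_{b(\tau^0)}$. Outside the necks with $\tau^0_i=\infty$
let $f=\phi_{\tau^0}\phi_\tau^{-1}$. This map equals
$j_{b(\tau^0)}j_{b(\tau)}^{-1}$ on $X^\circ_{b(\tau)}$. On a neck with
$\tau_i^0\ne\infty$ it is, in the coordinate $(\log z_i)/2\pi i$, the real
linear map taking $1,\tau_i$ to $1,\tau_i^0$. So its dilatation tends to $1$
uniformly as $\tau\to\tau^0$.

For a neck with $\tau^0_i=\infty$, choose $\delta$ so that the given
neighborhood $N$ of the nodes contains $\{|z_i|,|w_i|\le\delta\}$. Once
$|b_i(\tau)|<\delta^2$, let $f$ preserve $z_i$ where $|z_i|\ge\delta$,
preserve $w_i$ where $|w_i|\ge\delta$, and contract the remaining part onto
$\{z_iw_i=0,\ |z_i|,|w_i|\le\delta\}$. This is conformal over the complement
of $N$. Finally $f\phi_\tau\simeq\phi_{\tau^0}$ by (M2), and so $\Phi$ is
continuous.

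Where all $\tau_i$ are finite, $\Phi$ is holomorphic by the universal property
of $\cT$. It is an injective holomorphic map between manifolds of the same
dimension, hence biholomorphic onto $W\cap\cT$.

\subsubsection{Invariance of domain}
The functions
$$u=(\ee(\tau_1/k_1),\dots,\ee(\tau_r/k_r),\tau_{r+1},\dots,\tau_d)$$
identify $L\bs\wB$ with an open subset of $\C^d$. The map $\Phi$ induces a
continuous injection $L\bs\wB\to L\bs U_\sigma$, whose target is a manifold of
dimension $2d$ by Corollary~\ref{crl:FN}. By invariance of domain this
injection is an open embedding. Its image is $L\bs W$. Therefore $W$ is open,
and (b) and (c) follow. \qed

\subsection{Topology of the quotients}

\begin{crl}\label{crl:compact}
If $G\subset\Gamma$ has finite index, then $G\bs\bT$ is compact and Hausdorff.
\end{crl}

\begin{proof}
By (M1) the fibers of the forgetful map $p:\bT\to\bM$ are the $\Gamma$-orbits.
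On $W_x$ this map is the composition $W_x\to B\to A\bs B\subset\bM$, so it is
continuous. Hence $G$-orbits lying over different points of $\bM$ have
disjoint $G$-invariant neighborhoods. Distinct orbits $Gx$ and $G\gamma x$
have the neighborhoods $GW_x$ and $G\gamma W_x$, which are disjoint
by~\ref{thm:local}(a).

The part of $\wB$ over a compact neighborhood of $0$ in $B$ is covered by the
$\Z^r$-translates of a compact set: require $0\le\operatorname{Re}\tau_i\le1$
for the finite $\tau_i$ with $i\le r$. Finitely many such neighborhoods cover
$\bM$. So $\bT=\Gamma K$ for a compact set $K$, and finitely many translates
of $K$ cover $G\bs\bT$.
\end{proof}

\section{The orbifold structure on $G\bs\bT$}
\label{sec:orbifold}

Let $G\subset\Gamma$ have finite index. In this section we present
$[G\bs\bT]$ by a groupoid whose definition involves no choices.

\subsection{Objects}
For a curve $c$, let $k_c$ be the least positive integer with
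$D_c^{k_c}\in G$; thus $k_c\le[\Gamma:G]$. Put
$$L_\sigma=\langle D_c^{k_c}\mid c\in\sigma\rangle\subset G,\qquad
L_x=L_{\sigma(x)},\qquad V_\sigma=L_\sigma\bs U_\sigma.$$
The identity $\gamma D_c\gamma^{-1}=D_{\gamma c}$ and Corollary~\ref{crl:FN}
give
\begin{equation}\label{eq:L}
\gamma L_x\gamma^{-1}=L_{\gamma x}\quad(\gamma\in G),\qquad
L_\sigma\cap\Gamma_x=L_x\quad(x\in U_\sigma).
\end{equation}
In particular $L_x$ is normal in $G_x$, and the group $H_x=G_x/L_x$ is finite
by~\eqref{eq:stab}.

For $x\in U_\sigma$, it follows from~\eqref{eq:L} and~\ref{thm:local}(a) that
$V_x=L_x\bs W_x$ is an open subset of $V_\sigma$. It carries the coordinates
of~\ref{thm:local}(b). The transition maps between these charts are
continuous, and holomorphic away from a divisor. By Riemann's extension
theorem they are holomorphic. So $V_\sigma$ is a complex manifold, whose local
holomorphic functions are the continuous functions with holomorphic pullback
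to $\cT$. For the same reason, any continuous map between open subsets of such
manifolds which is induced by an element of $\Gamma$ is holomorphic.

We set $\cG_0=\coprod_\sigma V_\sigma$, the union over all multicurves.

\subsection{Arrows}
The group $L_{\sigma'}\times L_\sigma$ acts on the space
$$E_{\sigma,\sigma'}=\{(\gamma,y)\in G\times U_\sigma\mid
\gamma y\in U_{\sigma'}\}$$
by $(l',l)(\gamma,y)=(l'\gamma l^{-1},ly)$. Let $\cG_1$ be the disjoint union
of the quotient spaces, over all pairs $(\sigma,\sigma')$. The class
$[\gamma,y]$ is regarded as an arrow from $[y]\in V_\sigma$ to
$[\gamma y]\in V_{\sigma'}$.

Given $y\in U_\sigma$ and $y'\in U_{\sigma'}$, every arrow from $[y]$ to
$[y']$ can be written as $[\gamma,y]$ with $\gamma y=y'$. By~\eqref{eq:L},
the element $\gamma$ is determined up to $L_{y'}\gamma L_y=\gamma L_y$. Thus
\begin{equation}\label{eq:hom}
\Hom([y],[y'])=\{\gamma\in G\mid\gamma y=y'\}/L_y.
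\end{equation}
Define composition by
$$[\gamma',\gamma y]\circ[\gamma,y]=[\gamma'\gamma,y].$$
For fixed representatives of the three objects this is well defined, because
$\gamma'L_{\gamma y}\gamma L_y=\gamma'\gamma L_y$. Moving the representatives
by $l,l',l''$ replaces $\gamma$ and $\gamma'$ by $l'\gamma l^{-1}$ and
$l''\gamma'l'^{-1}$, which leaves the class of the product unchanged. We
obtain a groupoid $\cG=\cG(G)$.

\begin{thm}\label{thm:orbifold}
The groupoid $\cG$ presents a complex orbifold $[G\bs\bT]$ with underlying
space $G\bs\bT$. Near the image of $x$ it is $[H_x\bs V_x]$, and over
$G\bs\cT$ it is $[G\bs\cT]$. The space $G\bs\bT$ is a compact normal complex
space.
\end{thm}

\begin{proof}
Let $[\gamma,x]$ be an arrow from $V_\sigma$ to $V_{\sigma'}$. Then
$\gamma W_x\subset U_{\sigma(\gamma x)}\subset U_{\sigma'}$. The map
$W_x\to\cG_1$, $y\mapsto[\gamma,y]$, is continuous and open, and it is
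$L_x$-invariant by~\eqref{eq:L}. So it is a section of $s$ over $V_x$ with
open image. Therefore $s$ is a local homeomorphism, and we give $\cG_1$ the
complex structure pulled back by $s$.

Along this section $t$ is the local biholomorphism induced by $\gamma$. The
product of the sections attached to $\gamma'$ and $\gamma$ is the section
attached to $\gamma'\gamma$. Likewise inverses and identities are given by the
sections attached to $\gamma^{-1}$ and $1$. Hence all structure maps are
holomorphic, and $s,t$ are \'etale.

By~\ref{thm:local}(a) and~\eqref{eq:L}, the arrows with both ends in $V_x$ are
the pairs $(\gamma,y)\in G_x\times W_x$ modulo $L_x\times L_x$. They form the
action groupoid $H_x\times V_x$. The orbit space of $\cG$ is $G\bs\bT$,
by~\eqref{eq:hom} and because the $U_\sigma$ form an open cover of $\bT$.

Properness of $(s,t)$ may be checked locally on $\cG_0\times\cG_0$. Near a
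pair of non-isomorphic objects there are no arrows, since $G\bs\bT$ is
Hausdorff. Near a pair joined by an arrow, composition with the section
through that arrow identifies $(s,t)$ with the map
$H_x\times V_x\to V_x\times V_x$. This map is proper because $H_x$ is finite.
The same local description shows that $\cG_1$ is Hausdorff.

The restriction of $\cG$ to $V_\emptyset=\cT$ is the action groupoid of $G$ on
$\cT$. Finally, $G\bs\bT$ is compact by Corollary~\ref{crl:compact}. It is
locally the quotient of a complex manifold by a finite group, hence a normal
complex space~\cite{cartan}.
\end{proof}

\begin{rem}
The chart $V_x$ is the Kuranishi base with $k_c$th roots extracted along the
boundary divisors. The pairs $(V_x,H_x)$ are thus the local models used
in~\cite[\S6.2]{HV}. We never assumed that $H_x$ acts faithfully.
\end{rem}

\section{Properties of the orbifolds $[G\bs\bT]$}
\label{sec:properties}

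In this section we construct the natural maps to and from $[G\bs\bT]$.

\subsection{Change of the subgroup}

\begin{prp}\label{prp:functor}
For subgroups $G'\subset G$ of finite index in $\Gamma$ there is a canonical
morphism $[G'\bs\bT]\to[G\bs\bT]$, which induces the projection of the
underlying spaces and extends $[G'\bs\cT]\to[G\bs\cT]$. These morphisms are
compatible with composition.
\end{prp}

\begin{proof}
We have $k_c(G)\mid k_c(G')$, so $L_\sigma(G')\subset L_\sigma(G)$. The
formulas $[y]\mapsto[y]$ and $[\gamma,y]\mapsto[\gamma,y]$ define a functor
$\cG(G')\to\cG(G)$. In the coordinates $u$ it raises $u_i$, $i\le r$, to the
power $k_{c_i}(G')/k_{c_i}(G)$, so it is holomorphic. Such functors compose
strictly.
\end{proof}

\subsection{Comparison with $\bT$ and with $\bsM$}
The maps $U_\sigma\to V_\sigma$, glued over $U_\sigma\cap U_{\sigma'}$ by the
arrows $[1,y]$, define a morphism of topological stacks $\bT\to[G\bs\bT]$. It
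visibly commutes with the morphisms of Proposition~\ref{prp:functor}.

\begin{prp}
The identification $[\Gamma\bs\cT]=\sM$ extends to an equivalence of
$[\Gamma\bs\bT]$ with the analytification of $\bsM$. In particular there is a
canonical morphism $[G\bs\bT]\to\bsM$.
\end{prp}

\begin{proof}
For $G=\Gamma$ the charts $V_x$ are Kuranishi bases, by~\ref{thm:local}(c).
Let $Y$ be a disjoint union of such charts covering $\bM$. It is an \'etale
atlas for both orbifolds. The two manifolds of arrows are finite over
$Y\times Y$, and they are identified away from the nowhere dense analytic
subsets of nodal curves. By Riemann's extension theorem, the direct image of
either structure sheaf consists of the functions holomorphic on this common
part and locally bounded over $Y\times Y$. So the identification extends to an
isomorphism over $Y\times Y$. By density it respects composition.
\end{proof}

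\section{Smooth quotients and coverings of $S$}
\label{sec:smooth}

In this section we make all the groups $H_x$ trivial. Fix a positive integer
$m\equiv15\pmod{60}$ and put $k=\lcm(1,\dots,m)$. Let $\Gamma[m]$ be the group
of mapping classes which act trivially on $H_1(S^*;\Z/k)$ and fix the
isomorphism class of every unramified $m$-sheeted covering of $S^*$, connected
or not. There are finitely many such classes, so $\Gamma[m]$ is a normal
subgroup of finite index.

\subsection{Statement}

\begin{thm}\label{thm:level}
For every $x\in\bT$ one has
$\Gamma[m]\cap\Gamma_x=\langle D_c^k\mid c\in\sigma(x)\rangle$.
\end{thm}

The theorem is the combination of Proposition~\ref{prp:twists} and
Lemma~\ref{lem:serre} below. We first deduce part (iii) from it.

\begin{crl}\label{crl:manifold}
If $m\ge[\Gamma:G]$ and $G'=G\cap\Gamma[m]$, then $[G'\bs\bT]$ is a complex
manifold.
\end{crl}

\begin{proof}
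Since $k_c(G)\le m$, we have $k_c(G)\mid k$, so $D_c^k\in G$ for every $c$.
Theorem~\ref{thm:level} now gives
$G'_x=\langle D_c^k\mid c\in\sigma(x)\rangle$. Hence $k_c(G')=k$ and
$G'_x=L_x(G')$. All the groups $H_x$ are trivial, and the charts $V_x$ embed
in $G'\bs\bT$.
\end{proof}

\subsection{Products of two $m$-cycles}
The first lemma is a classical observation of Gleason
(see~\cite{husemoller,bertram}). We include a proof. Fixed points count as
cycles.

\begin{lem}\label{lem:gleason}
Every even permutation $\omega$ of $m$ letters is a product of two $m$-cycles.
\end{lem}

\begin{proof}
Choose an $m$-cycle $\mu$ for which $\omega\mu$ has as few cycles as possible.
Their number is odd, because $\omega\mu$ and $\mu$ have the same sign. If it
is at least three, pick letters in three different cycles, and let $\eta$ be
the $3$-cycle that visits them in the same cyclic order as $\mu$. Then
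$\mu\eta$ is again an $m$-cycle, while in $\omega\mu\eta$ the three cycles
have merged. This contradicts the choice of $\mu$. So $\omega\mu$ is an
$m$-cycle, and $\omega=(\omega\mu)\mu^{-1}$.
\end{proof}

\begin{lem}\label{lem:cycles}
For every prime power $q\le m$ there are $m$-cycles $\alpha,\beta$ such that
$(\alpha\beta)^\nu$ commutes with $\beta$ only if $q\mid\nu$.
\end{lem}

\begin{proof}
By the choice of $m$, it is odd and not a prime power, and $m-1$ is not a
power of $2$. So $q\le m-1$ if $q$ is odd, and $q\le m-3$ if $q$ is even. Let
$\omega$ be a $q$-cycle in the first case, and a $q$-cycle times a disjoint
transposition in the second. Then $\omega$ is even, has order $q$, and fixes a
letter. Write $\omega=\alpha\beta$ as in Lemma~\ref{lem:gleason}. If
$\omega^\nu$ commutes with $\beta$, its fixed set is nonempty and
$\beta$-invariant. Since $\beta$ is transitive, $\omega^\nu=1$.
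\end{proof}

\subsection{Multitwists}

\begin{prp}\label{prp:twists}
An element $f=\prod_{c\in\sigma}D_c^{\nu_c}$ of $\Delta_\sigma$ lies in
$\Gamma[m]$ if and only if $k$ divides every $\nu_c$.
\end{prp}

\begin{proof}
The power $D_c^k$ acts trivially on homology modulo $k$. It lifts to every
$m$-sheeted covering, since each circle over $c$ has degree dividing $k$. So
$D_c^k\in\Gamma[m]$.

Conversely, let $f\in\Gamma[m]$. After adding curves with exponent zero, we
may assume that $\sigma$ is a pants decomposition. Fix $c\in\sigma$ and put
$\nu=\nu_c$. Cut $S^*$ along the other curves of $\sigma$. The piece $\Sigma$
containing $c$ is a one-holed torus or a four-holed sphere, and the remaining
pieces are pairs of pants; here punctures count as holes. On free homotopy
classes of loops in $\Sigma$, the element $f$ acts as $D_c^\nu$.

If $\Sigma$ is a torus, take a loop $\lambda$ in it crossing $c$ once. Then
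$f_*[\lambda]-[\lambda]=\pm\nu[c]$ vanishes modulo $k$. Intersecting with
$\lambda$ gives $k\mid\nu$.

If $\Sigma$ is a sphere, write
$\pi_1(\Sigma)=\langle\xi_1,\xi_2,\xi_3,\xi_4\mid\xi_1\xi_2\xi_3\xi_4\rangle$,
where the $\xi_i$ go around the holes and $\xi_1\xi_2$ represents $c$. Let
$q\le m$ be a prime power, and take $\alpha,\beta$ from
Lemma~\ref{lem:cycles}. Cover $\Sigma$ with monodromy
$$(\xi_1,\xi_2,\xi_3,\xi_4)\mapsto(\alpha,\beta,\beta^{-1},\alpha^{-1}),$$
and cover each remaining pair of pants with monodromy
$(\beta,\beta,\beta^{-2})$ around its holes. As $m$ is odd, all these
permutations are $m$-cycles, so every boundary circle has connected preimage.
Any two connected $m$-sheeted coverings of a circle are isomorphic. Therefore
the pieces can be glued to a covering of $S^*$.

This covering has trivial monodromy along $\lambda=\xi_2\xi_3$. Since $f$
fixes its isomorphism class, the monodromy along $f(\lambda)$ is trivial too.
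The twist $D_c^\nu$ fixes $\xi_1,\xi_2$ and conjugates $\xi_3,\xi_4$ by
$(\xi_1\xi_2)^{\pm\nu}$. Thus
$$\beta\,(\alpha\beta)^{\pm\nu}\,\beta^{-1}\,(\alpha\beta)^{\mp\nu}=1,$$
and $q\mid\nu$ by Lemma~\ref{lem:cycles}. This holds for all prime powers
$q\le m$, so $k\mid\nu$.
\end{proof}

\subsection{Automorphisms}
It remains to exclude the elements of $\Gamma_x$ that induce nontrivial
automorphisms of $X$. This is the known extension of Serre's lemma to stable
curves (see~\cite[\S3]{boggi} and the references there). We prove it by
adapting the usual Lefschetz argument.

\begin{lem}\label{lem:serre}
If $\gamma\in\Gamma_x$ acts trivially on $H_1(S^*;\Z/k)$, then
$\gamma\in\Delta_{\sigma(x)}$.
\end{lem}

\begin{proof}
By~\eqref{eq:stab} a power of $\gamma$ is a multitwist, which is unipotent on
$H_1(S^*;\Z)$. So each eigenvalue $\zeta$ of $\gamma$ is a root of unity. The
algebraic integer $(\zeta-1)/k$ has all its conjugates of modulus at most
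$2/k<1$, hence it is zero. Let $\Lambda$ denote the Lefschetz number on
rational cohomology with compact supports. By Poincar\'e duality,
$\Lambda(\gamma)=\chi(S^*)$.

Let $a\in\Aut X$ be the image of $\gamma$, and let $C\subset S^*$ be the union
of the collapsed curves. We identify the components $Z$ of $S^*-C$ with those
of $X$ minus its nodes and punctures. Represent $\gamma$ by a homeomorphism
which preserves $C$ and is isotopic to $a$ on $S^*-C$. The long exact sequence
of the pair gives
$$\chi(S^*)=\Lambda(\gamma|_C)+\sum_{aZ=Z}\Lambda(a|_Z).$$
An invariant circle contributes $0$ or $2$. If $a|_Z$ is a nontrivial
automorphism, then $\Lambda(a|_Z)$ is the number of its fixed points, and so
it is nonnegative. If $a|_Z=\id$, it equals $\chi(Z)$. Therefore
$$\sum_{\text{all }Z}\chi(Z)=\chi(S^*)\ge\sum_{a|_Z=\id}\chi(Z).$$
Every $\chi(Z)$ is negative, so $a$ is the identity on every $Z$. Thus $a=1$
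and $\gamma\in\Delta_{\sigma(x)}$.
\end{proof}

This proves Theorem~\ref{thm:level}, and with it the main theorem.

\end{document}
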